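\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\SO}{\mathrm{SO}}

\title{Generalised complex structures on transitive Courant algebroids and fundamental groups of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The monodromy of a transitive Courant algebroid over a closed manifold $M$ is studied in the presence of a generalised complex structure of arbitrary, possibly varying, type. It is proved that, after passing to a finite covering, either the monodromy has a normal subgroup with a small orbit on the conjugacy classes of Lagrangian subalgebras, or it factors through a surjection of $\pi_1(M)$ onto the fundamental group of a smooth projective variety. As an application, for even $m$ with $4\le m<k(k-1)$, a dense torsion-free subgroup of $\SO(2k)$ is realised as the faithful monodromy of a closed $m$-dimensional generalised complex manifold if and only if it is the fundamental group of a smooth projective variety. For $m\ge k(k-1)+4$ finite presentability suffices. In every dimension $m\geq 3$ this yields transitive Courant algebroids with generalised almost complex structures but no integrable one. Finally, a topological obstruction is obtained for Courant algebroids of heterotic type.

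\medskip\noindent
{\it MSc classification:} 53D18 (Generalized geometries); 14F35 (Fundamental groups in algebraic geometry)
\end{abstract}

\tableofcontents

\section{Introduction}

Generalised complex structures were introduced by Hitchin \cite{H} and Gualtieri \cite{G} on exact Courant algebroids. In that setting their local structure is described by Bailey's theorem \cite{bailey}, and many compact examples have been constructed, see e.g.\ \cite{CG,torres,CKW}.

A transitive Courant algebroid can be written as $E\cong TM\oplus T^*M\oplus\mathcal G$, where $\mathcal G$ is a bundle of quadratic Lie algebras with fiber $\g$ \cite{chen}. The bundle $\mathcal G$ carries a connection which is flat up to inner automorphisms. It therefore defines a representation $\rho$ of $\pi_1(M)$ by outer automorphisms of $\g$, which we call the monodromy of $E$.

Cort\'es and David obtained local normal forms for generalised complex structures on such $E$ under regularity assumptions \cite{darboux}. In \cite{components} they classified the structures whose Poisson tensor is non-degenerate. These correspond to a symplectic form together with a representation of $\pi_1(M)$ preserving a complex structure on $\g$. The obstructions found there concern non-degenerate structures and the fiber type. Deformations on a class of transitive Courant algebroids have since been studied in \cite{CP}. Note that the classification in \cite{components} places no restriction on the fundamental group: by Gompf's theorem \cite{gompf}, every unitary representation of a finitely presented group occurs in dimension four.

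In this article we ask which monodromy is possible when nothing is assumed about the generalised complex structure. It turns out that large monodromy can only come from algebraic geometry.

Section \ref{prelim:sec} contains the definitions and the results we quote. In Section~\ref{period:sec} we show that the field of Lagrangian subalgebras attached in \cite{darboux} to a generalised complex structure is meromorphic across the locus where the type changes. Section \ref{mero:sec} relates meromorphic maps on $M$ to fundamental groups of projective varieties. The main result is Theorem \ref{main:thm} in Section \ref{main:sec}:

\medskip\noindent
{\bf Theorem} {\it Let $E$ be a transitive Courant algebroid over a closed manifold $M$ which admits a generalised complex structure. Assume that the monodromy $\rho$ has torsion-free image, with Zariski closure $G$. Then at least one of the following holds.
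\begin{enumerate}
\item[(a)] A non-zero ideal of $\Lie G$ has an orbit of dimension at most $\frac12\dim M$ on the conjugacy classes of Lagrangian subalgebras of $\g^\C$.
\item[(b)] The representation $\rho$ factors through a surjection $\pi_1(M)\to\pi_1(B)$, where $B$ is a smooth projective variety of dimension at most $\frac12\dim M$.
\end{enumerate}}

\medskip\noindent
There is no hypothesis on $\g$, on the signature, on the twisting forms or on the type. By Selberg's lemma the image of $\rho$ is always torsion-free on a finite covering of $M$. The structures classified in \cite{components} are those where the monodromy fixes a Lagrangian subalgebra for a particularly simple reason, and for infinite $G$ they belong to case (a).

In Section \ref{appl:sec} we solve a realisation problem. Let $k\ge3$ and let $\Gamma\subset\SO(2k)$ be a dense, torsion-free, finitely presented subgroup. We say that $\Gamma$ \emph{occurs in dimension $m$} if there is a generalised complex structure on a transitive Courant algebroid over a closed $m$-manifold with fundamental group $\Gamma$, such that $\mathcal G$ is the flat abelian bundle with fiber $\R^{2k,0}\oplus\R^{0,2k}$ and $\Gamma$ acts on the first summand. The following is Theorem~\ref{groups:thm}.

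\medskip\noindent
{\bf Theorem} {\it Let $m\ge4$ be even. If $m<k(k-1)$, then $\Gamma$ occurs in dimension $m$ if and only if it is the fundamental group of a smooth projective variety. If $m\ge k(k-1)+4$, then $\Gamma$ always occurs in dimension $m$.}

\medskip\noindent
In particular, in every dimension $m\ge3$ there are Courant algebroids of neutral signature on which no generalised almost complex structure is integrable, although such structures exist (Corollary \ref{nonex:cor}). The monodromy of a heterotic Courant algebroid with connected structure group is trivial. For these we obtain a different obstruction in Theorem \ref{het:thm}, which already applies to flat $\mathrm{PU}(3)$-bundles over a Hopf surface.

Three ideas are adapted from other contexts. The passage to an exact Courant algebroid in Lemma \ref{chart:lem} reverses the reduction procedure of \cite{BCG}. The construction of meromorphic functions from invariants of jets goes back to the theory of rigid geometric structures \cite{gromov,dumitrescu}. The first part of Proposition \ref{descent:prop} follows Remmert's proof of the theorem of algebraic dependence.

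\section{Preliminary material}\label{prelim:sec}

We use the conventions of \cite{components} for Courant algebroids, but we allow any signature. All our examples have neutral signature.

\begin{notation}{\rm Manifolds are connected. We write $m=\dim M$, $\Gamma=\pi_1(M)$, and $\widetilde M$ for the universal covering. Algebraic varieties and groups are complex, and dimensions of complex objects are complex dimensions. A group is called \emph{projective} if it is the fundamental group of a smooth projective variety.}
\end{notation}

Let $E=\mathbb TM\oplus\mathcal G$ be a transitive Courant algebroid with anchor $\pi$, defining data $(\nabla,R,H)$ and fiber type $\g$. The transitive Lie algebroid $E/T^*M$ is locally trivial \cite{mackenzie}. Hence over a small ball $U$ we can choose a dissection with $R=0$, and then one with $H=0$ by the Poincar\'e lemma. This gives a \emph{local trivialisation} $E|_U\cong\mathbb TU\oplus\g$, in which
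\begin{align}
\nonumber [Z+\xi+v,Z'+\xi'+v']={}&[Z,Z']+\mathcal L_Z\xi'-i_{Z'}d\xi+2\langle dv,v'\rangle_\g\\
&+Z(v')-Z'(v)+[v,v']_\g.\label{bracket:eq}
\end{align}
The projection to $\g$ will be denoted by $\sigma$.

Let $A$ be the algebraic group of automorphisms of the quadratic Lie algebra $\g^\C$. Let $I\subset A$ be the Zariski closure of the group of inner automorphisms. It is connected and normal. The curvature of $\nabla$ is $\mathrm{ad}_R$, and a change of dissection alters $\nabla$ by a $1$-form with values in inner derivations. So the quotient by $I$ of the frame bundle of $\mathcal G^\C$ has a canonical flat connection. Its holonomy
\[ \rho:\Gamma\to A/I \]
is the \emph{monodromy} of $E$. If $\g$ is abelian, then $I$ is trivial and $\rho$ is the holonomy of the flat connection $\nabla$.

We denote by $\Lag$ the projective variety of Lagrangian (maximal isotropic) subalgebras of $\g^\C$. The group $A/I$ permutes the $I$-orbits in $\Lag$, which we call \emph{conjugacy classes}. For a subalgebra $\mathfrak s\subset\Lie(A/I)$ and $\mathfrak l\in\Lag$, let $\dim\mathfrak s\cdot[\mathfrak l]$ be the codimension in $\mathfrak s$ of its intersection with the Lie algebra of the stabiliser of the class of $\mathfrak l$.

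Let $L\subset E^\C$ be the $(1,0)$-bundle of a generalised complex structure $\mathcal J$. Then $\dim\g=2h$ is even. As in \cite{darboux}, put
\[ W_x=\pi(L_x),\qquad \mathcal D_x=\pi_{\mathcal G}(\ker\pi|_{L_x}),\qquad x\in M. \]
The subspace $\mathcal D_x\subset\mathcal G^\C_x$ is the reduction of $L_x$ by the isotropic subspace $(T_x^*M)^\C$. It is therefore maximal isotropic, of dimension $h$. The \emph{type} of $\mathcal J$ at $x$ is the codimension of $W_x$ in $(T_xM)^\C$. Let $r$ be its minimum over $M$, and $M_{\rm reg}$ the open set where the minimum is attained. Since $W_x+\overline W_x=(T_xM)^\C$, we have $r\le m/2$.

Over $M_{\rm reg}$ the spaces $\mathcal D_x$ form a smooth bundle. Bracketing sections of $L$ with sections of $\ker\pi|_L$ shows, in a local trivialisation, that
\begin{equation}\label{parallel:eq}
\big(\pi(u)+\mathrm{ad}_{\sigma(u)}\big)\Gamma(\mathcal D)\subset\Gamma(\mathcal D),\qquad u\in\Gamma(L).
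\end{equation}
In particular, $\mathcal D_x$ is a Lagrangian subalgebra for $x\in M_{\rm reg}$.

Besides resolution of singularities and the standard comparison theorems between analytic and algebraic geometry, we use the following results.

\begin{itemize}
\item[(B)] A generalised complex structure on an exact Courant algebroid is locally equivalent to the product of a symplectic structure and a holomorphic Poisson structure \cite{AB,bailey}.
\item[(KM)] A $(0,1)$-form $\alpha$ with values in the Lie algebra of a complex Lie group which satisfies $\bar\partial\alpha+\frac12[\alpha\wedge\alpha]=0$ is locally of the form $g^{-1}\bar\partial g$ \cite{KM}.
\item[(L)] Let $\Delta$ be the unit disc and $\phi$ a meromorphic function near $\Delta^{n-1}\times\partial\Delta$. If $\phi(z,\cdot)$ extends meromorphically over $\Delta$ for all $z$ in a non-empty open set, then $\phi$ extends meromorphically over $\Delta^n$ (Levi's theorem, see \cite{siu}).
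\item[(K)] Let $\phi:X\to Y$ be a holomorphic map of complex spaces such that for every compact $C\subset Y$ the set $C\cap\phi(X)$ is the image of a compact set. Then $\phi(X)$ is analytic \cite{kuhlmann}.
\item[(R)] If an algebraic group acts on an irreducible variety, there is an invariant smooth dense Zariski open subset with a smooth surjective morphism onto a smooth quasi-projective variety whose fibers are the orbits \cite{rosenlicht}.
\end{itemize}

\section{The field of Lagrangian subalgebras}\label{period:sec}

We first cover $M$ by submersions on whose domains complex analysis is available.

\begin{lem}\label{chart:lem}
Let $p\in M$ and let $E|_U\cong\mathbb TU\oplus\g$ be a local trivialisation at $p$. There are open balls $S\subset\R^a$ and $X\subset\C^n$, a submersion $q:S\times X\to U$ with $p$ in its image, a bundle map
\[ u:\mathcal K:=(TS)^\C\oplus T^{0,1}X\to q^*L \]
and a smooth map $g:S\times X\to I$ such that
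\begin{equation}\label{chart:eq}
\pi(u(Z))=dq(Z),\qquad Z(g)=g\circ\mathrm{ad}_{\sigma(u(Z))},\qquad Z\in\mathcal K.
\end{equation}
\end{lem}

\begin{proof}
Let $\bar\g$ be $\g$ with the opposite scalar product, and $\mathfrak d=\g\oplus\bar\g$. Changing the sign of covectors defines a map $\mathbb TU\oplus\g\to\mathbb TU\oplus\bar\g$ which preserves the bracket \eqref{bracket:eq} and reverses the scalar product. Let $L'$ be the image of $L$. Then $L\oplus L'$ is a generalised complex structure on $\mathbb T(U\times U)\oplus\mathfrak d$.

Let $G_0$ be a Lie group with Lie algebra $\g$. The Lie algebra $\mathfrak d$ acts transitively on $G_0$ by $(v,v')\mapsto v^L-v'^R$, with Lagrangian stabilisers. Thus $G_0\times\mathfrak d$ is an exact Courant algebroid, whose constant sections bracket as in $\mathfrak d$ \cite{LM}. Its product with $\mathbb T(U\times U)$ is an exact Courant algebroid over $U\times U\times G_0$. By the Leibniz rule, the bracket of sections independent of the $G_0$-variable is given by \eqref{bracket:eq} for $\mathbb T(U\times U)\oplus\mathfrak d$. Hence the pullback $\widehat L$ of $L\oplus L'$ is a generalised complex structure on this exact Courant algebroid.

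By (B), a neighbourhood of $(p,p,e)$ is identified with $S\times X$ in such a way that $\widehat L$ contains an involutive subbundle which the anchor maps isomorphically onto $\mathcal K$. Indeed, in the model one takes the sum of $T^{0,1}X$ and the $(1,0)$-bundle of the symplectic factor. Let $q$ be the projection to the first copy of $U$. Let $u$ be the inverse of the above isomorphism, followed by the projection $\widehat L\to q^*L$. The first relation in \eqref{chart:eq} is then clear.

Consider the map $\widehat L\to\g^\C$ induced by $\sigma$ on the first summand. It satisfies
\[ \sigma[l,l']=\pi(l)\sigma(l')-\pi(l')\sigma(l)+[\sigma l,\sigma l']_\g, \]
because this identity is tensorial and holds for pulled back sections. So $Z+\mathrm{ad}_{\sigma(u(Z))}$ is a flat partial connection along $\mathcal K$. Parallel transport along $S$ removes its $S$-components, and by flatness the remaining components are then independent of $S$. After shrinking $X$, they are removed by (KM). The resulting gauge transformation is $g$.
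\end{proof}

We call $q$ a \emph{chart}, and write points of $S\times X$ as $(t,z)$.

\begin{prop}\label{mero:prop}
The set $M_{\rm reg}$ is dense. For every chart $q$ there is a meromorphic map $F_q:X\dashrightarrow\Lag$ such that
\[ g(t,z)\,\mathcal D_{q(t,z)}=F_q(z)\qquad\text{whenever } q(t,z)\in M_{\rm reg}. \]
\end{prop}

\begin{proof}
The map $\psi=(\pi,\pi_{\mathcal G}):L\to(TM\oplus\mathcal G)^\C$ preserves brackets, and its rank at $x$ is $\dim W_x+h$. Put $j=m-r+h$. Since $\dim W_x\le m-r$, the tensor $\bigwedge^j\psi$ takes values in the multivectors having at least $h$ factors in $\mathcal G^\C$. Let
\[ \nu\in\Gamma\Big({\bigwedge}^jL^*\otimes{\bigwedge}^{m-r}(TM)^\C\otimes{\bigwedge}^h\mathcal G^\C\Big) \]
be its component with exactly $h$ such factors. It vanishes outside $M_{\rm reg}$. On $M_{\rm reg}$ it is a non-zero decomposable tensor, whose last factor is the Pl\"ucker vector of $\mathcal D$.

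For $l\in\Gamma(L)$, the operators $[l,\cdot]$ and $[\psi(l),\cdot]$ induce derivations of the tensor bundles, with symbol $\pi(l)$. They annihilate $\psi$ and preserve $\mathcal G^\C$, so they annihilate $\nu$. In local frames this reads $\pi(l)\nu=C_l\nu$, where $C_l$ is a smooth complex matrix. By \eqref{chart:eq},
\begin{equation}\label{ode:eq}
Z(\nu\circ q)=C_Z\,(\nu\circ q),\qquad Z\in\Gamma(\mathcal K),
\end{equation}
with smooth complex matrices $C_Z$.

The equations along $S$ show that the zero set of $\nu\circ q$ has the form $S\times N_0$. On the intersection of $X$ with a complex line, \eqref{ode:eq} and (KM) show that $\nu\circ q$ is locally a smooth invertible matrix times a holomorphic vector. So either the line section lies in $N_0$, or it meets $N_0$ in a discrete set. In the second case the projective class of $\nu\circ q$, and with it $\mathcal D$, extends continuously across that discrete set. If $N_0$ has an interior point, the lines through that point show that $N_0=X$. Since $M$ is connected and $\nu\not\equiv0$, it follows that $N_0$ is nowhere dense in every chart, and $M_{\rm reg}$ is dense.

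By \eqref{parallel:eq} and \eqref{chart:eq}, the map $g\cdot(\mathcal D\circ q)$ is independent of $t$ and holomorphic in $z$. Call it $F_q:X\setminus N_0\to\Lag$. It extends holomorphically along each line section not contained in $N_0$. Given $z_0\in X$, choose such a line through $z_0$, and on it a small circle around $z_0$ which avoids $N_0$. In suitable affine coordinates, $F_q$ is then holomorphic near $\Delta^{n-1}\times\partial\Delta$ and extends over each slice $\{z\}\times\Delta$. By (L), applied to ratios of Pl\"ucker coordinates, it has a meromorphic extension over $\Delta^n$. This extension agrees with $F_q$ outside $N_0$, as one sees on the slices.
\end{proof}

\section{Meromorphic maps and fundamental groups}\label{mero:sec}

In this section and the next, $M$ is closed. We fix finitely many charts $q:S\times X\to M$, and balls $X'\Subset X$, such that the sets $q(S\times X')$ cover $M$. The charts of $\widetilde M$ are the lifts of these.

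\begin{defn}
A {\rm meromorphic map} $\phi$ from $M$ or $\widetilde M$ to a projective variety is a continuous map, defined on a dense open set, with the following property: for each chart $q$ there is a meromorphic map $\phi_q$ on $X$ with $\phi(q(t,z))=\phi_q(z)$ on a dense open subset of $S\times X$. An open set is {\rm big} if its preimage under each chart contains $S\times(X\setminus\Theta)$ for some proper analytic subset $\Theta\subset X$.
\end{defn}

If $\phi_q$ is holomorphic at $z$, then near $(t,z)$ it is constant along the fibers of $q$, by continuity. So $\phi$ extends smoothly near $q(t,z)$. Conversely, if $\phi$ extends continuously near $q(t,z)$, then $\phi_q$ is holomorphic at $z$ by Riemann's extension theorem. We always give $\phi$ its maximal domain, so that
\begin{equation}\label{dom:eq}
q^{-1}(\mathrm{dom}\,\phi)=S\times(X\setminus\mathrm{Ind}\,\phi_q).
\end{equation}
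The indeterminacy set $\mathrm{Ind}\,\phi_q$ has codimension at least two.

The identity theorem propagates through overlapping charts. Hence all non-empty open subsets of the domain have images with the same Zariski closure, and this closure is irreducible. The preimage of a non-empty Zariski open subset of it is big. Likewise, the generic rank of $\phi_q$ does not depend on $q$. We call it the \emph{rank} of $\phi$.

\begin{lem}\label{big:lem}
If $M^\circ\subset M$ is big, then $O\cap M^\circ$ is connected and dense in $O$ for every connected open set $O\subset M$. The inclusion $\iota$ induces a surjection $\pi_1(M^\circ)\to\Gamma$.
\end{lem}

\begin{proof}
Every point has arbitrarily small neighbourhoods $q(S_1\times X_1)$, with $S_1$ and $X_1$ balls. In such a neighbourhood $q(S_1\times(X_1\setminus\Theta))$ is connected, dense and contained in $M^\circ$. This proves the first claim. The same argument shows that the preimage of $M^\circ$ in $\widetilde M$ is connected, which proves the second.
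\end{proof}

\begin{prop}\label{descent:prop}
Let $\Phi:M\dashrightarrow\bar Q$ be a meromorphic map of rank $d$ to a projective variety, with Zariski dense image.

i) Then $\dim\bar Q=d$.

ii) Let $Q\subset\bar Q$ be smooth and Zariski open, and let $M^\circ\subset\Phi^{-1}(Q)$ be big. Let $\theta:\pi_1(Q)\to\Lambda$ and $\tau:\Gamma\to\Lambda$ be group homomorphisms with $\theta\circ\Phi_*=\tau\circ\iota_*$ on $\pi_1(M^\circ)$, and assume that $\tau(\Gamma)$ is torsion-free. Then there are a smooth projective variety $B$ of dimension $d$ and a meromorphic map $M\dashrightarrow B$ which induces a surjection $\Gamma\to\pi_1(B)$ through which $\tau$ factors.
\end{prop}

\begin{proof}
i) Here $M^\circ$ may be any big subset of the domain of $\Phi$. For each chart let $\widehat X\to X$ be a proper modification, with $\widehat X$ smooth, on which $\Phi_q$ is holomorphic. Let $X^\circ\subset X$ be the complement of a proper analytic subset, such that the modification is trivial over $X^\circ$ and $q(S\times X^\circ)\subset M^\circ$. Let $\widehat\Phi:\mathcal X\to\bar Q$ be the resulting holomorphic map on the disjoint union of the $\widehat X$. Let $C\subset\mathcal X$ be the preimage of the closures of the balls $X'$. It is compact. We have
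\begin{equation}\label{semi:eq}
\widehat\Phi(\mathcal X)\subset\overline{\Phi(M^\circ)}\subset\widehat\Phi(C).
\end{equation}
The first inclusion holds because $X^\circ$ is dense in $\widehat X$. The second holds because the union of the sets $q(S\times(X'\cap X^\circ))$ is dense in $M^\circ$, and $\widehat\Phi(C)$ is closed. By (K), the image of $\widehat\Phi$ is analytic, and it has dimension $d$. By Chow's theorem it is algebraic. So it equals $\bar Q$.

ii) Let $Q'\to Q$ be the covering which corresponds to $\Phi_*\pi_1(M^\circ)$, and let $\Phi':M^\circ\to Q'$ be the lift of $\Phi$. It induces a surjection of fundamental groups.

We first show that this covering is finite. In each chart $\Phi'$ gives a map $X^\circ\to Q'$. The inclusion of $X^\circ$ in $\widehat X\cap\widehat\Phi^{-1}(Q)$ is surjective on fundamental groups. So these maps extend to a holomorphic lift $\widehat\Phi':\widehat\Phi^{-1}(Q)\to Q'$. Its restriction to $C\cap\widehat\Phi^{-1}(Q)$ is proper, and therefore has closed image. The analogue of \eqref{semi:eq} follows as before. By (K) the image of $\widehat\Phi'$ is analytic of dimension $d$, hence equal to $Q'$. Thus $\Phi'(M^\circ)$ is dense in $Q'$. Moreover, the fiber of $Q'$ over $y\in Q$ is the image of the compact set $C\cap\widehat\Phi^{-1}(y)$, so it is finite.

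By the Riemann existence theorem, $Q'$ is quasi-projective. Choose a smooth projective compactification $B$ such that $B\setminus Q'$ is a divisor with normal crossings and $Q'\to Q$ extends to a morphism $B\to\bar Q$. The graph of $\widehat\Phi'$ is a union of connected components of the part of $\mathcal X\times_{\bar Q}B$ lying over $Q$. Its closure is therefore analytic, and $\Phi':M\dashrightarrow B$ is meromorphic.

Next we show that the surjection $\pi_1(M^\circ)\to\pi_1(Q')\to\pi_1(B)$ factors through $\Gamma$. Every point of $M$ has a neighbourhood $O$ over which some chart has a section. By \eqref{dom:eq}, the map $\Phi'|_{O\cap M^\circ}$ factors through $X\setminus\mathrm{Ind}\,\Phi'_q$, which is simply connected. Hence the pullback to $M^\circ$ of the universal covering of $B$ is trivial over $O\cap M^\circ$. By Lemma \ref{big:lem} it extends to a covering of $M$, as required.

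It remains to prove that $\theta|_{\pi_1(Q')}$ factors through $\pi_1(B)$. The kernel of $\pi_1(Q')\to\pi_1(B)$ is normally generated by meridians $\mu$ of the components of $B\setminus Q'$. Let $b$ be a smooth point of $B\setminus Q'$ on the component in question. Modify the $\widehat X$ further, so that $\widehat\Phi'$ becomes a holomorphic map to $B$. Since $\Phi'(M^\circ)$ is dense, \eqref{semi:eq} for $\Phi'$ shows that $b$ has a preimage in some $\widehat X$. Take a small holomorphic disc centred at this preimage, all of whose other points lie in $X^\circ$. Its boundary gives a loop in $M^\circ$. This loop is contractible in $M$, because $X$ is a ball. Its image in $Q'$ is conjugate to $\mu^e$ for some $e\ge1$. Therefore $\theta(\mu)^e=1$. But $\theta(\pi_1(Q'))=\tau(\Gamma)$ is torsion-free, and so $\theta(\mu)=1$.
\end{proof}

\section{The monodromy theorem}\label{main:sec}

\begin{thm}\label{main:thm}
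Let $\mathcal J$ be a generalised complex structure on a transitive Courant algebroid over a closed manifold $M$, and let $r\le\frac12\dim M$ be the minimum of its type. Assume that the monodromy group $\rho(\Gamma)$ is torsion-free, and let $G\subset A/I$ be its Zariski closure. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There are a non-zero ideal $\mathfrak s\subset\Lie G$ and $\mathfrak l\in\Lag$ with $\dim\mathfrak s\cdot[\mathfrak l]\le r$.
\item[(b)] There are a smooth projective variety $B$ with $\dim B\le r$ and a meromorphic map $M\dashrightarrow B$ which induces a surjection $\Gamma\to\pi_1(B)$ through which $\rho$ factors.
\end{enumerate}
\end{thm}

The proof occupies this section. We construct an equivariant period map and study the symmetries of its image. If there are none, the jets of the image form a flat principal bundle over an algebraic variety.

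\subsection{The period map}

Over $\widetilde M$, the flat connection reduces the structure group of $\mathcal G^\C$ to $I$. After composing with a constant element of $A$, each local trivialisation is compatible with this reduction. So $\mathcal D$ defines a $\rho$-equivariant map from the preimage of $M_{\rm reg}$ to the set of conjugacy classes. By Proposition \ref{mero:prop}, it is represented in each chart of $\widetilde M$ by a meromorphic map $F_q:X\dashrightarrow\Lag$.

Let $\mathcal Y\subset\Lag$ be the Zariski closure of $I\cdot F_q(X)$. It is irreducible, since $I$ is connected. By the identity theorem it does not depend on $q$. It is therefore invariant under the preimage of $\rho(\Gamma)$ in $A$, and hence under the preimage of $G$.

Sending a general $\mathfrak l\in\mathcal Y$ to the cycle $\overline{I\mathfrak l}$ defines an equivariant, $I$-invariant rational map from $\mathcal Y$ to a Chow variety of $\Lag$. The closure $\bar Y$ of its image is the Chow quotient of $\mathcal Y$, see \cite{kapranov}. It is a projective variety with an algebraic action of $G$. Let $Y$ be its smooth locus. For abelian $\g$ we simply have $\bar Y=\mathcal Y$.

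Composing the $F_q$ with the quotient map, we obtain a $\rho$-equivariant meromorphic map with Zariski dense image,
\[ f:\widetilde M\dashrightarrow\bar Y. \]
Let $d$ be its rank. By \eqref{parallel:eq}, the derivative of $\mathcal D$ along $W$ is tangent to the $I$-orbits. Hence, on a dense open set, the differentials of the holomorphic coordinates of $f$ annihilate $W$. It follows that
\begin{equation}\label{dr:eq}
d\le r.
\end{equation}

\subsection{Jets of the image}

Let $J^l$ be the smooth quasi-projective variety of $l$-jets of $d$-dimensional complex submanifolds of $Y$. The group $G$ acts on it. Consider the big set where $f$ is defined, takes values in $Y$ and has maximal rank. There the image of $f$ is locally a $d$-dimensional complex submanifold, and we let $f_l(x)\in J^l$ be its $l$-jet at $f(x)$. In a chart, the coordinates of $f_l$ are obtained from those of $f$ by repeatedly taking ratios of Jacobian minors. So $f_l$ is a $\rho$-equivariant meromorphic map to a projective completion of $J^l$. The Zariski closure $Y_l\subset J^l$ of its image is irreducible and $G$-invariant.

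Fix a connected $d$-dimensional submanifold $\Sigma\subset Y$ which is the image under $f$ of a small open set. Let $\Sigma_l\subset Y_l$ be its prolongation, and $y_l\in\Sigma_l$ the point over $y\in\Sigma$. Every non-empty open subset of $\Sigma_l$ is Zariski dense in $Y_l$. We shall shrink $\Sigma$ freely. Put
\[ \mathfrak s=\{\xi\in\Lie G\mid\text{the vector field of $\xi$ is tangent to }\Sigma\}. \]
Tangency to $\xi$ is a Zariski closed condition on $J^1$. Thus, if $\xi$ is tangent to some open piece of $\Sigma$, it is tangent to all the $d$-planes in $Y_1$. So $\mathfrak s$ is unaffected by shrinking $\Sigma$. It is also $G$-invariant, hence an ideal.

\begin{lem}\label{bundle:lem}
Assume that $\mathfrak s=0$. Then the kernel $N$ of the action of $G$ on $Y$ is finite. Moreover, for some $l$ there is an invariant dense Zariski open set $P\subset Y_{l+1}$ with the following properties. It is a holomorphic principal $G/N$-bundle $\chi:P\to Q$, where $\chi$ is a morphism to a smooth quasi-projective variety of dimension $d$. It carries a flat connection for which $f_{l+1}$ is horizontal.
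\end{lem}

\begin{proof}
The group $N$ is finite because $\Lie N\subset\mathfrak s$.

\emph{Step 1: transversality.} Fix $y\in\Sigma$ and local coordinates $(w,v)$ with $\Sigma=\{v=0\}$. For $\xi\in\Lie G$, the submanifold $\exp(\varepsilon\xi)\Sigma$ is a graph $v=\varepsilon\eta_\xi(w)+O(\varepsilon^2)$. In the induced coordinates $(w,v_\alpha)$ on $J^l$ we have $\Sigma_l=\{v_\alpha=0\}$. Along $\Sigma_l$, the $v_\alpha$-component of the vector field of $\xi$ is $\partial^\alpha\eta_\xi$. So this vector field is tangent to $\Sigma_l$ at $y_l$ if and only if the $l$-jet of $\eta_\xi$ vanishes at $y$. These conditions define a decreasing sequence of subspaces of $\Lie G$ with intersection $\mathfrak s=0$. Hence there is $l$ such that, after shrinking $\Sigma$, the action maps
\begin{equation}\label{imm:eq}
G\times\Sigma_j\to J^j,\qquad j=l,\,l+1,
\end{equation}
are immersions.

\emph{Step 2: dimension.} For these two values of $j$, let $\chi_j:P_j\to Q_j$ be a quotient of an open subset of $Y_j$ as in (R). We may assume that $\Sigma_j\subset P_j$. By \eqref{imm:eq}, the fibers of $\chi_j$ have dimension $\dim G$, and $\chi_j|_{\Sigma_j}$ is an immersion. The map $\chi_j\circ f_j$ is $\Gamma$-invariant. So it defines a meromorphic map from $M$ to a projective completion of $Q_j$. This map has rank $d$ and Zariski dense image. By Proposition \ref{descent:prop} i),
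\[ \dim Q_j=d,\qquad\dim Y_j=\dim G+d. \]
In particular, $G\cdot\Sigma_j$ is open in $P_j$ in the classical topology.

\emph{Step 3: the connection.} The dominant morphism $Y_{l+1}\to Y_l$ relates varieties of equal dimension. So it is \'etale on an invariant dense Zariski open set $P\subset P_{l+1}$ which it maps into $P_l$. Each point of $J^{l+1}$ determines a $d$-plane in the tangent space of $J^l$, namely the tangent plane to the $l$-th prolongation of any submanifold representing it. For points of $\Sigma_{l+1}$ this plane is tangent to $Y_l$. By Zariski density the same holds for all points of $P$.

Lifting these planes, we obtain an invariant algebraic distribution $\mathcal H$ of rank $d$ on $P$. By construction $f_{l+1}$ is tangent to $\mathcal H$. The translates of $\Sigma_{l+1}$ are integral manifolds of $\mathcal H$, are transverse to the orbits, and fill an open set. Hence $\mathcal H$ is involutive. After shrinking $P$ and $\Sigma$, it is everywhere complementary to the orbits, and $\Sigma_{l+1}\subset P$.

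\emph{Step 4: freeness.} Suppose that $\gamma\in G$ fixes a point of $\Sigma_{l+1}$. Then it preserves the germ of the leaf of $\mathcal H$ at that point, which is the germ of $\Sigma_{l+1}$. It also preserves $\chi_{l+1}$, which is injective on this germ. So $\gamma$ fixes an open piece of $\Sigma$ pointwise, and $\gamma\in N$ by Zariski density. Thus the constructible invariant set of points with stabiliser $N$ contains the open set $G\cdot\Sigma_{l+1}$. Shrinking $P$ once more, we may assume that $G/N$ acts freely.

Let $\chi:P\to Q$ be the restriction of $\chi_{l+1}$ onto its image. Local holomorphic sections of $\chi$ trivialise $P$ as a principal bundle, and $\mathcal H$ is a flat connection on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Suppose first that $\mathfrak s\ne0$. A general point $y\in\Sigma$ is a cycle $\overline{I\mathfrak l}$, and its stabiliser is that of the class of $\mathfrak l$. Since $\mathfrak s$ is tangent to $\Sigma$, we have $\dim\mathfrak s\cdot[\mathfrak l]\le d$. By \eqref{dr:eq}, (a) holds.

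Suppose now that $\mathfrak s=0$, and apply Lemma \ref{bundle:lem}. The points at which the jet $f_{l+1}$ is defined and lies in $P$ form the preimage of a big set $M^\circ\subset M$. The meromorphic map $\Phi$ on $M$ induced by $\chi\circ f_{l+1}$ sends $M^\circ$ to $Q$.

Let $\theta:\pi_1(Q)\to G/N$ be the holonomy of the flat connection, and let $\tau:\Gamma\to G/N$ be induced by $\rho$. As $f_{l+1}$ is horizontal and equivariant, $\theta\circ\Phi_*=\tau\circ\iota_*$ for compatible base points. The torsion-free group $\rho(\Gamma)$ meets the finite group $N$ trivially. So $\tau(\Gamma)\cong\rho(\Gamma)$ is torsion-free, and $\ker\tau=\ker\rho$. Now (b) follows from Proposition \ref{descent:prop} ii) and \eqref{dr:eq}.
\end{proof}

\section{Realisation of groups and obstructions}\label{appl:sec}

We now take $\g$ abelian, so that $\mathcal G$ is a flat bundle with a scalar product.

\begin{prop}\label{orth:prop}
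Let $\g=V_1\oplus V_0$ be an orthogonal sum of abelian quadratic Lie algebras, with $\dim V_1=2k\geq 6$. Let $E$ be a transitive Courant algebroid with fiber type $\g$ over a closed manifold of dimension $m<k(k-1)$. Assume that $\rho(\Gamma)$ is a torsion-free Zariski dense subgroup of $\SO(V_1^\C)$ and acts trivially on $V_0$. If $E$ admits a generalised complex structure, then alternative (b) of Theorem \ref{main:thm} holds. If in addition $\rho$ is faithful, then $\Gamma$ is projective.
\end{prop}

\begin{proof}
The Lie algebra of $G=\SO(V_1^\C)$ is simple, and $r<k(k-1)/2$. To exclude (a) it suffices to show that every $G$-orbit in $\Lag$ has dimension at least $k(k-1)/2$. The closure of any orbit contains a closed orbit. So we may assume that the orbit of $\mathfrak l$ is closed, in which case its stabiliser contains a maximal torus $T$.

Let $\mathfrak i=\mathfrak l\cap V_1^\C$. The projection of $\mathfrak l$ to $V_1^\C$ is the orthogonal space $\mathfrak i^\perp$ of $\mathfrak i$. If $v_1+v_0\in\mathfrak l$ and $\gamma\in T$, then $\gamma v_1-v_1\in\mathfrak i$. Thus $T$ acts trivially on $\mathfrak i^\perp/\mathfrak i$. Since $V_1^\C$ has no zero weight, $\mathfrak i=\mathfrak i^\perp$. The orbit of $\mathfrak l$ therefore maps onto a component of the Grassmannian of maximal isotropic subspaces of $V_1^\C$, which has dimension $k(k-1)/2$.

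If $\rho$ is faithful, the surjection in (b) is also injective.
\end{proof}

\begin{thm}\label{groups:thm}
Let $k\ge3$, let $\Gamma\subset\SO(2k)$ be a dense, torsion-free, finitely presented subgroup, and let $m\ge4$ be even.

i) If $m<k(k-1)$, then $\Gamma$ occurs in dimension $m$ if and only if it is projective.

ii) If $m\ge k(k-1)+4$, then $\Gamma$ occurs in dimension $m$.
\end{thm}

\begin{proof}
The necessity in i) is Proposition \ref{orth:prop}. In the constructions we may ignore the summand $\R^{0,2k}$, on which we choose a constant orthogonal complex structure.

Let $\mathcal V$ be a flat Euclidean bundle over a complex manifold $M$, and let $\mathcal D\subset\mathcal V^\C$ be a holomorphic maximal isotropic subbundle. Then
\begin{equation}\label{model:eq}
L=T^{0,1}M\oplus{\bigwedge}^{1,0}T^*M\oplus\mathcal D
\end{equation}
is a generalised complex structure on the untwisted Courant algebroid $\mathbb TM\oplus\mathcal V$. Indeed, $\mathcal D\cap\overline{\mathcal D}=0$ because $\mathcal V$ is definite. Involutivity follows from \eqref{bracket:eq}, since $\mathcal D$ is preserved by $\nabla^{0,1}$ and $\langle\nabla v,v'\rangle$ has type $(1,0)$ for sections $v,v'$ of $\mathcal D$.

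Let $Y^+=\SO(2k)/\mathrm U(k)$ be a component of the Grassmannian of maximal isotropic subspaces of $\C^{2k}$. It is simply connected, of dimension $k(k-1)/2$.

i) Let $\Gamma=\pi_1(B)$, with $B$ smooth and projective. The manifold $\widetilde B\times_\Gamma Y^+$ is a closed complex submanifold of a Grassmann bundle over $B$, so it is projective. It has fundamental group $\Gamma$ and dimension greater than $m/2$. By the Lefschetz hyperplane theorem, a general complete intersection $M$ in it of dimension $m/2\ge2$ has the same fundamental group. Apply \eqref{model:eq} to the tautological subbundle over $M$.

ii) By \cite{gompf} there is a closed symplectic $4$-manifold with fundamental group $\Gamma$. Multiplying it by copies of $S^2$, we obtain a closed symplectic manifold $M_0$ of dimension $m-k(k-1)$ with the same group. On $\widetilde M_0\times Y^+$ take the product of the symplectic structure with the structure \eqref{model:eq} defined by the tautological subbundle. This product is $\Gamma$-invariant, and descends to $M=\widetilde M_0\times_\Gamma Y^+$.
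\end{proof}

Both outcomes in i) happen. The group $\SO(2k)$ contains dense surface groups \cite{BGSS}, which are projective. It also contains dense copies of the free group $F_2$. This group is not projective, since its subgroups of index two have first Betti number $3$.

\begin{cor}\label{nonex:cor}
In every dimension $m\ge3$ there is a transitive Courant algebroid of neutral signature over a closed manifold which admits generalised almost complex structures, but no generalised complex structure. If $m$ is even, the base can be chosen symplectic.
\end{cor}

\begin{proof}
Choose $k\equiv m \pmod 2$ with $k(k-1)>m$. By \cite{tits} there is a faithful representation $\rho:F_2\to\SO_0(k,k)$ with Zariski dense image. Let $M$ be a closed $m$-manifold with fundamental group $F_2$, and $\mathcal G$ the associated flat abelian bundle. By Proposition \ref{orth:prop}, $E=\mathbb TM\oplus\mathcal G$ has no generalised complex structure.

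The bundle $\mathcal G$ is pulled back from a wedge of two circles and has connected structure group. So it is trivial as a bundle with scalar product. Hence $E$ is the orthogonal sum of a positive and a negative definite subbundle, each isomorphic to $TM\oplus\R^k$. Take for $M$ the connected sum of two copies of $S^1\times S^{m-1}$, which is stably parallelisable. Then both subbundles are trivial of even rank, and $E$ has a generalised almost complex structure. For even $m$ we can instead take $M$ symplectic \cite{gompf}. Then $k$ is even and $TM\oplus\R^k$ again has a complex structure.
\end{proof}

The non-existence in this proof holds for every choice of $R$ and $H$, and persists if any trivial abelian summand is added to $\mathcal G$.

\subsection{Obstructions for heterotic Courant algebroids}

Theorem \ref{main:thm} gives no information when the monodromy is trivial. For heterotic Courant algebroids, Proposition \ref{mero:prop} can be used in another way. The algebraic step in the next proof is a variant of Wang's description \cite{wang} of invariant complex structures on compact Lie groups.

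\begin{thm}\label{het:thm}
Let $P\to M$ be a principal bundle with compact connected semisimple structure group $K$. Let $E$ be a transitive Courant algebroid such that $\mathcal G$ is the orthogonal sum of $\mathrm{ad}\,P$, with a definite scalar product, and a bundle of abelian Lie algebras. If $E$ admits a generalised complex structure, then $P$ reduces to a maximal torus of $K$ over the $3$-skeleton of $M$. In particular, for $K=\mathrm{PU}(n)$ the Dixmier--Douady class of $P$ in $H^3(M,\Z)$ vanishes.
\end{thm}

\begin{proof}
Let $\mathfrak k=\Lie K$ and $\mathfrak l\in\Lag$, and let $\mathfrak c$ be the projection of $\mathfrak l$ to $\mathfrak k^\C$. Its orthogonal space $\mathfrak c^\perp=\mathfrak l\cap\mathfrak k^\C$ is isotropic and contains $[\mathfrak c,\mathfrak c]$. A non-zero semisimple subalgebra of $\mathfrak k^\C$ is never isotropic, because its compact form is conjugate to a subalgebra of $\mathfrak k$. So $\mathfrak c$ is solvable and lies in a Borel subalgebra $\mathfrak b$. The nilradical $\mathfrak b^\perp$ is contained in $\mathfrak c^\perp\subset\mathfrak c$, which makes $\mathfrak b$ unique. The map $\mathfrak l\mapsto\mathfrak b$ has closed graph, and is therefore continuous.

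Let $M'$ be the largest open set over which $\mathcal D|_{M_{\rm reg}}$ extends continuously. Over $M'$ we obtain a section of the flag bundle of $P$, that is, a reduction to a maximal torus. By Proposition \ref{mero:prop}, the preimage of $M\setminus M'$ under a chart lies in $S\times\mathrm{Ind}\,F_q$. This is a countable union of submanifolds of real codimension at least four. By Sard's theorem we can choose local sections of $q$ transverse to all of them. Hence $M\setminus M'$ is also contained in a countable union of submanifolds of codimension at least four. By general position, the inclusion of the $3$-skeleton is homotopic to a map into $M'$.

For the last claim, note that a bundle whose structure group is a maximal torus of $\mathrm{PU}(n)$ lifts to $\mathrm U(n)$, and that restriction to the $3$-skeleton is injective on $H^3(M,\Z)$.
\end{proof}

\begin{exa}{\rm
Let $M$ be the product of the Hopf surface $(S^3/\Z_3)\times S^1$ with a complex torus of any dimension, possibly zero. Let $P$ be the flat $\mathrm{PU}(3)$-bundle whose holonomy sends the generator of $\Z_3$ to $\mathrm{diag}(1,\zeta,\zeta^2)$, where $\zeta=e^{2\pi i/3}$, and the generator of $\pi_1(S^1)$ to a cyclic permutation matrix. The commutator of these matrices is $\zeta^{\pm1}$. So the obstruction to lifting $P$ to $\mathrm{SU}(3)$ is $\pm x\cup t$, where $x$ generates $H^1(S^3/\Z_3,\Z_3)$ and $t$ generates $H^1(S^1,\Z)$. The Dixmier--Douady class is its integral Bockstein $\pm\beta(x)\cup t$, which is not zero. Hence the untwisted heterotic Courant algebroid
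\[ E=\mathbb TM\oplus\mathrm{ad}\,P\oplus\R^{0,8}, \]
which has neutral signature, carries no generalised complex structure.

On the other hand, $M$ is complex, and the holonomy group $\Z_3^2$ has odd order and no fixed vector in $\mathfrak{su}(3)$. So $\mathrm{ad}\,P$ has an orthogonal complex structure, and $E$ has a generalised almost complex structure. Moreover, $\mathfrak{su}(3)$ has integrable skew-symmetric complex structures. The obstruction therefore does not come from the fiber type.}
\end{exa}

\begin{rem}{\rm Theorem \ref{groups:thm} leaves open the two dimensions $m=k(k-1)$ and $m=k(k-1)+2$. None of the results above restricts generalised complex structures on exact Courant algebroids, for which $\mathcal G=0$.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} M. Abouzaid, M. Boyarchenko: {\it Local structure of generalized complex manifolds}, J. Symplectic Geom. 4 (2006), 43--62.

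\bibitem{bailey} M. Bailey: {\it Local classification of generalized complex structures}, J. Differential Geom. 95 (2013), 1--37.

\bibitem{BGSS} E. Breuillard, T. Gelander, J. Souto, P. Storm: {\it Dense embeddings of surface groups}, Geom. Topol. 10 (2006), 1373--1389.

\bibitem{BCG} H. Bursztyn, G. R. Cavalcanti, M. Gualtieri: {\it Reduction of Courant algebroids and generalized complex structures}, Adv. Math. 211 (2007), 726--765.

\bibitem{CG} G. R. Cavalcanti, M. Gualtieri: {\it Blow-up of generalized complex 4-manifolds}, arXiv:0806.0872.

\bibitem{CKW} G. R. Cavalcanti, R. L. Klaasse, A. Witte: {\it Self-crossing stable generalized complex structures}, arXiv:2004.07559.

\bibitem{chen} Z. Chen, M. Sti\'enon, P. Xu: {\it On regular Courant algebroids}, J. Symplectic Geom. 11 (2013), 1--24.

\bibitem{darboux} V. Cort\'es, L. David: {\it Darboux theorem for generalized complex structures on transitive Courant algebroids}, arXiv:2501.03669.

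\bibitem{components} V. Cort\'es, L. David: {\it Components of generalised complex structures on transitive Courant algebroids}, arXiv preprint, December 2025.

\bibitem{CP} V. Cort\'es, P. N. Pilatus: {\it Deformations of generalized complex structures on $\mathcal G$-flat transitive Courant algebroids}, arXiv:2609.35640.

\bibitem{dumitrescu} S. Dumitrescu: {\it Meromorphic almost rigid geometric structures}, in: Geometry, rigidity, and group actions, Univ. Chicago Press, 2011.

\bibitem{gompf} R. E. Gompf: {\it A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem{gromov} M. Gromov: {\it Rigid transformations groups}, in: G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988.

\bibitem{G} M. Gualtieri: {\it Generalized complex geometry}, Ann. of Math. 174 (2011), 75--123.

\bibitem{H} N. Hitchin: {\it Generalized Calabi--Yau manifolds}, Q. J. Math. 54 (2003), 281--308.

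\bibitem{kapranov} M. Kapranov: {\it Chow quotients of Grassmannians I}, Adv. Soviet Math. 16, Part 2 (1993), 29--110.

\bibitem{KM} J.-L. Koszul, B. Malgrange: {\it Sur certaines structures fibr\'ees complexes}, Arch. Math. 9 (1958), 102--109.

\bibitem{kuhlmann} N. Kuhlmann: {\it \"Uber holomorphe Abbildungen komplexer R\"aume}, Arch. Math. 15 (1964), 81--90.

\bibitem{LM} D. Li-Bland, E. Meinrenken: {\it Courant algebroids and Poisson geometry}, Int. Math. Res. Not. (2009), 2106--2145.

\bibitem{mackenzie} K. C. H. Mackenzie: {\it General theory of Lie groupoids and Lie algebroids}, Cambridge Univ. Press, 2005.

\bibitem{rosenlicht} M. Rosenlicht: {\it A remark on quotient spaces}, An. Acad. Brasil. Ci. 35 (1963), 487--489.

\bibitem{siu} Y.-T. Siu: {\it Techniques of extension of analytic objects}, Marcel Dekker, 1974.

\bibitem{tits} J. Tits: {\it Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

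\bibitem{torres} R. Torres: {\it Constructions of generalized complex structures in dimension four}, arXiv:1104.3480.

\bibitem{wang} H.-C. Wang: {\it Closed manifolds with homogeneous complex structure}, Amer. J. Math. 76 (1954), 1--32.

\end{thebibliography}

\end{document}
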